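\documentclass[12pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1}\\}
\newcommand{\step}[1]{\noindent{\bf #1}\\}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Uniqueness for aggregation-diffusion equations\\ beyond the Newtonian singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\small\bf Abstract}
{\small We prove uniqueness and Lipschitz stability of bounded weak solutions of
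$u_t=\Delta u^m-\dv(u\nabla(-\Delta)^{-s}u)$ for all $0<s<1$ and $1<m<\frac{2-s}{1-s}$, when the data have enough moments. The proof uses a new weighted Lyapunov functional for pairs of solutions. The stability estimate fails on the torus for $m>\frac{2-s}{1-s}$.}

\medskip
\noindent{\small{\bf AMS Classification:} 35K65, 35A02, 35Q92, 35R11.}\\
{\small{\bf Keywords:} uniqueness, aggregation-diffusion, Riesz potential, porous medium equation.}

\section{Introduction}

We solve, in an explicit range of exponents, the open problem of uniqueness for aggregation-diffusion equations whose potential is more singular than the Newtonian one. Given $m>1$ and $d\ge2$, the unknown is a density $u\ge0$ satisfying
\begin{equation}\label{eq}
u_t=\Delta u^m-\dv(u\,b),\qquad b=K*u,\qquad\mbox{on}\quad Q=(0,T)\times\Omega,
\end{equation}
where $\Omega$ is $\R^d$ or $\T^d=\R^d/(2\pi\mathbb Z)^d$. The kernel $K\in C^1(\Omega\setminus\{0\};\R^d)$ is odd, and
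\begin{equation}\label{ker}
|K(z)|+|z|\,|\nabla K(z)|\le C_K|z|^{1-\beta-d}\qquad\mbox{for some}\quad 0<\beta<2 .
\end{equation}
The model case is the attractive Riesz interaction
\begin{equation}\label{riesz}
K*u=\nabla(-\Delta)^{-s}u,\qquad 0<s<1,\qquad \beta=2-2s .
\end{equation}
The convolution is a principal value. It belongs to $L^2$ when $u\in L^1\cap H^{(\beta-1)_+}$ (see Section 3), which motivates the following definition.

\begin{defi}\label{def}{\bf (Bounded weak solution)}\\
Let $0\le u_0\in L^1\cap L^\infty(\Omega)$. A function $u\ge0$ is a bounded weak solution of (\ref{eq}) with datum $u_0$ if
$$u\in L^\infty(0,T;L^1\cap L^\infty)\cap L^2(0,T;H^{(\beta-1)_+}),\qquad \nabla u^m\in L^2(Q),$$
and if, for all $\zeta\in C_c^\infty([0,T)\times\Omega)$,
$$\iint_Q\big\{u\zeta_t-(\nabla u^m-ub)\cdot\nabla\zeta\big\}+\int_\Omega u_0\,\zeta(0,\cdot)=0 .$$
\end{defi}

Uniqueness of bounded solutions is well understood up to the Newtonian singularity $s=1$. It can be proved in $H^{-1}$ (see \cite{BS,BRB}) or in the Wasserstein distance (see \cite{CLM}, and the recent work \cite{LM}). These proofs use the fact that a bounded density produces a velocity which is Lipschitz up to a logarithm. For $s<1$, the gradient of the velocity is a derivative of $u$ of order $2-2s$, and this fact is lost. The equilibria have been studied in this range (see \cite{CCH,CHMV}), and weak solutions have been constructed in \cite{Z,HMVV}. The closest work to ours is that of Zhang \cite{Z}. He obtains bounded solutions for $m>2-2s/d$ when $s>1/2$ or $m<2$, and proves uniqueness for $s>1$. To our knowledge, uniqueness of bounded weak solutions was not known for any pair $m>1$, $0<s<1$.

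Our starting point is an idea of Chmaycem, Jazar and Monneau \cite{CJM}. For the equation without drift and $0<m<2$, they deform the $L^1$ contraction into the functionals $\int|u_1^\alpha-u_2^\alpha|^p$. The dissipation is then a $2\times2$ quadratic form, which is positive definite for suitable $(\alpha,p)$. In particular it controls the \emph{difference} of the solutions multiplied by the \emph{gradient} of a solution. A term of this kind is what one needs in order to absorb a velocity that is not Lipschitz.

We apply such a deformation by powers to the $H^{-1}$ contraction, where it turns out to work for every $m>1$. With $E=\nabla(-\Delta)^{-1}(u_1-u_2)$, our functional is
$$\int_\Omega\big(M-\Psi_1-\Psi_2\big)|E|^2,\qquad \Psi_i=u_i^\theta+J*u_i^\theta,\qquad 0<\theta<1,$$
where $M$ is large and $J$ is a truncated Riesz kernel of small order. The local part of $\Psi_i$ gives a coercive dissipation where $u_i>0$. The nonlocal part extends this control to the nearby vacuum, where the velocity is also rough.

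Several other ingredients are borrowed. Weights that evolve with the solution were used against rough velocities by Bresch and Jabin \cite{BJ}. We also use the commutator of DiPerna and Lions \cite{DL}, the Bochner formula as in \cite{OW}, and an identity akin to the ground state representation of \cite{FLS}.

Section 2 contains the statements. Section 3 collects estimates on each solution, and Section 4 studies the Lyapunov functional. The optimality of the range of $m$ is shown in Section 5.

\section{Main results}

We write $n=m-1$, denote by $\|\cdot\|$ the norm of $L^2(\Omega)$, and set
$$m_*=1+\frac2\beta,\qquad \theta_*=\min(1,m_*-m).$$
In the case (\ref{riesz}) we have $m_*=\frac{2-s}{1-s}$. When $\Omega=\R^d$ and $m<m_*$, we ask that the data satisfy
\begin{equation}\label{mom}
\int_{\R^d}|x|^Nu_0\,dx<\infty\qquad\mbox{for some}\quad N>d\left(\frac1{\theta_*}-1\right).
\end{equation}
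Compactly supported data always do, and any $N>0$ is allowed if $m\le m_*-1$. No such condition is needed on $\T^d$.

\begin{theo}\label{th1}{\bf (Uniqueness and stability)}\\
Assume (\ref{ker}) and $1<m<m_*$. Let $u_1,u_2$ be bounded weak solutions of (\ref{eq}) whose data satisfy (\ref{mom}) and $u_1(0)-u_2(0)\in\dot H^{-1}$. Let $\Lambda$ bound their norms in $L^\infty(0,T;L^1\cap L^\infty)$ and the moments (\ref{mom}). Then
\begin{equation}\label{stab}
\sup_{0\le t\le T}\|u_1(t)-u_2(t)\|_{\dot H^{-1}}^2+\iint_Q|u_1-u_2|^{m+1}\le C\,\|u_1(0)-u_2(0)\|_{\dot H^{-1}}^2,
\end{equation}
where $C$ depends only on $d,m,\beta,C_K,N,T,\Lambda$. In particular, each such datum has at most one bounded weak solution.
\end{theo}

Since $m_*>2$, the theorem covers, for every $s\in(0,1)$, the case $m=2$ and the critical exponent $m=2-2s/d$. The kernel may also be repulsive, and it need not be a gradient.

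To state the estimate behind (\ref{stab}), we fix $\theta\in(0,\theta_*)$ so close to $\theta_*$ that $n+\theta>1$ and, on $\R^d$, $N>d(1/\theta-1)$. We then put
\begin{equation}\label{par}
\gamma=\frac{n+\theta}2,\qquad q=\frac1\gamma\in(\beta,2),\qquad \alpha=1-\sigma,
\end{equation}
where $\sigma\in(0,1/4)$ is so small that $\alpha q>\beta$. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. We define
$$J_0(z)=|z|^{2\sigma-d}\,1_{\{|z|\le1\}},\qquad J(z)=\chi(|z|)J_0(z),$$
$$G_i=u_i^\gamma,\qquad \Psi_i=u_i^\theta+J*u_i^\theta,\qquad w=u_1-u_2,\qquad E=\nabla(-\Delta)^{-1}w,$$
$$\mu=|\nabla G_1|^2+|\nabla G_2|^2,\qquad \lambda(t)=1+\int_\Omega\mu,\qquad P=\lambda+J_0*\mu .$$
With $a=\max(u_1,u_2)^n$, the two dissipation terms are
$$\cA=\int_\Omega a\,w^2,\qquad \cB=\int_\Omega(\mu+P)|E|^2+\int_\Omega(G_1^2+G_2^2)|\nabla E|^2 .$$

\begin{theo}\label{th2}{\bf (The weighted Lyapunov functional)}\\
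In the setting of Theorem \ref{th1}, there are positive constants $M,c,C$, depending on the same quantities, such that $\int_0^T\lambda\le C$ and such that
$$\cL=\int_\Omega(M-\Psi_1-\Psi_2)|E|^2$$
satisfies $\|E\|^2\le\cL\le M\|E\|^2$ and
\begin{equation}\label{lyap}
\cL'+c\,(\cA+\cB)\le C\lambda\,\cL\qquad\mbox{in}\quad\mathcal D'(0,T).
\end{equation}
\end{theo}

Our last result shows that the threshold $m_*$ does not come from the method.

\begin{theo}\label{th3}{\bf (Loss of stability above the threshold)}\\
Let $\Omega=\T^d$, let $K$ be given by (\ref{riesz}), and let $m>m_*$. For every $T>0$ and $L>0$, there are bounded weak solutions $0<u_1,u_2\le1$ with the same mass such that
$$\|u_1(T)-u_2(T)\|_{\dot H^{-1}}>L\,\|u_1(0)-u_2(0)\|_{\dot H^{-1}} .$$
\end{theo}

This theorem concerns Lipschitz dependence only. We do not decide whether uniqueness itself holds for $m\ge m_*$, nor whether (\ref{mom}) can be removed.

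\section{Estimates on each solution}

From now until the end of Section 4, we work under the assumptions of Theorem \ref{th1}. Constants $c,C$ depend only on the quantities listed there, and any further dependence is shown by a subscript. When a single solution is involved, we drop the index $i$. We write $\delta_zf(x)=f(x-z)-f(x)$.

For $0<\tau<1$, the truncated kernel $K^\tau=(1-\chi(|z|/\tau))K$ satisfies (\ref{ker}) uniformly in $\tau$. Its gradient is even and integrable, with zero integral. Hence
$$i\xi_l\widehat{K^\tau}(\xi)=\int\partial_lK^\tau(z)\,(\cos(z\cdot\xi)-1)\,dz=O(|\xi|^\beta),$$
and these symbols converge as $\tau\to0$. It follows that $K^\tau*u\to b$ in $L^2(Q)$. Symmetrizing in $z$, we also get for $f,g\in L^2$
\begin{equation}\label{sym}
\left|\int f\,\partial_l(K^\tau*g)\right|\le C\iint\frac{|\delta_zf|\,|\delta_zg|}{|z|^{d+\beta}}\,dx\,dz .
\end{equation}

\begin{lem}\label{reg}{\bf (Regularity of a low power)}\\
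We have $\sup_t\int u^\theta\le C$ and $\iint_Q|\nabla G|^2\le C$.
\end{lem}

\pf{Lemma \ref{reg}}
\step{Step 1: moments}
The first bound is obvious on $\T^d$. On $\R^d$, the function $\psi=((1+|x|^2)^{-N/2}+\eps)^{-1}$ satisfies $|\nabla\psi|+|D^2\psi|\le C\psi$. Since $K$ is odd,
$$\frac d{dt}\int u\psi=\int u^m\Delta\psi+\frac12\iint K(x-y)\cdot(\nabla\psi(x)-\nabla\psi(y))\,u(x)u(y)\le C\int u\psi .$$
Here we used the integrability of $|z||K(z)|$ on $\{|z|\le1\}$ and the boundedness of $K$ elsewhere. Letting $\eps\to0$, we find that the moment of order $N$ stays bounded. As $N>d(1/\theta-1)$, H\"older's inequality gives $\int u^\theta\le C$.

\step{Step 2: a truncated equation for $u^\theta$}
We use the chain rule of \cite[Lemma 1.5]{AL} and \cite[Lemma 4]{Ca}, in the following form. If $u_t=\dv V$ with $V,\nabla u^m\in L^2(Q)$, and if $\Theta'(u)$ is a monotone Lipschitz function of $u^m$, then $\partial_t\Theta(u)=\dv(\Theta'(u)V)-\nabla\Theta'(u)\cdot V$ in distributions.

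For $\eta>0$, take $\Theta_\eta(0)=0$ and $\Theta_\eta'(u)=\theta\max(u,\eta)^{\theta-1}$, so that $0\le\Theta_\eta(u)\le u^\theta$. With $G^\eta=\max(u,\eta)^\gamma$ and $v^\eta=(u^\theta-\eta^\theta)_+$, we obtain
\begin{equation}\label{trunc}
\partial_t\Theta_\eta(u)=\dv\big(\Theta_\eta'(u)(\nabla u^m-ub)\big)+c_2|\nabla G^\eta|^2-(1-\theta)\,b\cdot\nabla v^\eta,
\end{equation}
where $c_2=m\theta(1-\theta)q^2>0$.

\step{Step 3: removing the truncation}
Let $A$ and $A'$ be the larger and the smaller of $u(x)$, $u(x-z)$. If $A\le\eta$, then $\delta_zv^\eta=0$. Otherwise $B=\max(A',\eta/2)$ satisfies $A-A'\le2(A-B)$, and since $q\le2$,
$$|\delta_zu|\,|\delta_zv^\eta|\le2A^{1+\theta}(1-B/A)^2\le CA^\theta\,|\delta_zG^{\eta/2}|^q .$$
The function $A^\theta$ is bounded in $L^1\cap L^\infty$. So the integral in $x$ of the left-hand side is at most $C|z|^q\|\nabla G^{\eta/2}\|^q$, and it is also at most $C$. Because $q>\beta$, (\ref{sym}) yields
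$$\left|\int b\cdot\nabla v^\eta\right|\le C+C\|\nabla G^{\eta/2}\|^q .$$
Put $I(\eta)=\iint_Q|\nabla G^\eta|^2$. Integrating (\ref{trunc}) over $Q$ gives $I(\eta)\le C+CI(\eta/2)^{q/2}$. Thus $y_j=\log(1+I(2^{-j}\eta))$ satisfies $y_j\le C+\frac q2y_{j+1}$. Moreover $y_j=O(j)$, because $\nabla u^m\in L^2(Q)$. Since $q<2$, iteration gives $y_0\le C$, and we let $\eta\to0$.
\fin

In particular $\int_0^T\lambda\le C$. We denote by $\cM$ the Hardy--Littlewood maximal operator, and by $\Q$ the orthogonal projection of $L^2(\Omega;\R^d)$ onto gradients. The next statements hold for almost every $t$.

\begin{lem}\label{P}{\bf (Properties of the weight $P$)}\\
{\bf i)} We have $J_0*P\le CP$ and $\int P\,(|\Q V|^2+(\cM V)^2)\le C\int P|V|^2$.\\
{\bf ii)} If $p\in\{1,q,2\}$, $0<r\le1$ and $\nu<\alpha p$ (or $\nu=2\alpha$ when $p=2$), then
$$\int_{|z|\le r}\frac{|\delta_zG_i|^p}{|z|^{d+\nu}}\,dz\le Cr^{\alpha p-\nu}P^{p/2}.$$
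{\bf iii)} If $|f|\le|\nabla G_i||V|$, then $\|f\|_{H^{-\sigma}}^2\le C\int P|V|^2$.
\end{lem}

\pf{Lemma \ref{P}}
We have $P=1+(1+J_0)*\mu$ and $\cM(1+J_0)\le C(1+J_0)$. Therefore $\cM P\le CP$, which implies $J_0*P\le CP$. For a weight with $\cM P\le CP$, the operator $\cM$ and the Riesz transforms are bounded on $L^2(P\,dx)$, with norms depending only on $C$ and $d$ (see \cite{CF}). This gives i).

Next, write $\delta_zf=-\int_0^1z\cdot\nabla f(x-\rho z)\,d\rho$ and change variables. For $p\ge1$ we get
\begin{equation}\label{seg}
\int\frac{|\delta_zf|^p}{|z|^p}J_0(z)\,dz\le\left(\int_0^1\rho^{-2\sigma}d\rho\right)J_0*|\nabla f|^p .
\end{equation}
This proves ii) for $p=2$, $\nu=2\alpha$. The other cases follow from H\"older's inequality.

Finally, the kernel of $(1-\Delta)^{-\sigma}$ is positive and at most $C(1+J_0)$. So iii) follows from $2|f(x)f(y)|\le\mu(x)|V(y)|^2+\mu(y)|V(x)|^2$.
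\fin

We set $R=\mu^{1/2}P^{1/2}+P$. By Lemma \ref{P} i),
\begin{equation}\label{R}
R+J_0*R\le C(\mu+P).
\end{equation}
The next lemma splits the velocity into a part whose gradient is controlled by $R$ and a part which vanishes in the vacuum.

\begin{lem}\label{split}{\bf (Splitting of the velocity)}\\
For every $\eps\in(0,1)$ we can write $b=b^\flat+b^\sharp$ in $L^2(Q)$, with
\begin{equation}\label{spl}
|b^\sharp|\le\eps\,GP^{1/2},\qquad|\nabla b^\flat|\le\eps R+C_\eps .
\end{equation}
Moreover $b^\flat$ is the limit in $L^2(Q)$ of bounded fields $b^{\flat,\tau}$, which obey the same gradient bound and also $|\nabla b^{\flat,\tau}|\le C_{\eps,\tau}(1+|\nabla G|)$. Finally, with $c_1=m\theta q/2$,
\begin{equation}\label{ren}
\partial_tu^\theta=c_1\Delta G^2+c_2|\nabla G|^2-\dv\big(u^\theta b^\flat+\theta u^\theta b^\sharp\big)+f,\qquad|f|\le u^\theta(C\eps R+C_\eps).
\end{equation}
\end{lem}

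\pf{Lemma \ref{split}}
\step{Step 1: the small scales}
Let $\rho>0$ be small, and write $A=u(x)$, $B=u(x-z)$ and $\ell=\rho A^{\gamma/\alpha}\le1$. We define
$$S(z,A,B)=\chi(|z|/\ell)\,\big(\min(B,2A)-A\big),$$
with $S=0$ if $A=0$, and
$$b^{\sharp,\tau}(x)=\int K^\tau(z)\,S(z,A,B)\,dz,\qquad b^{\flat,\tau}=K^\tau*u-b^{\sharp,\tau}.$$
Put $\kappa=1+\alpha-\beta$, which is positive because $\beta<2\alpha$. Since $\alpha q>\beta$, we have
\begin{equation}\label{gain}
G^{q-1}\ell^\kappa=\rho^\kappa G^{\,q+(1-\beta)/\alpha}\le C\rho^\kappa G .
\end{equation}
As $|\min(B,2A)-A|\le CG^{q-1}|\delta_zG|$, Lemma \ref{P} ii) gives $|b^{\sharp,\tau}|\le C\rho^\kappa GP^{1/2}$. By dominated convergence, $b^{\sharp,\tau}$ has a limit $b^\sharp$ in $L^2(Q)$.

\step{Step 2: the gradient of the remainder}
On the support of $K^\tau$, the function $S$ vanishes for small $A$. We can therefore differentiate $\int K^\tau(x-y)S(x-y,u(x),u(y))\,dy$ under the integral sign:
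$$\nabla b^{\flat,\tau}=\int\big\{(B-A-S)\nabla K^\tau-K^\tau\otimes\nabla_zS\big\}dz-\Big(\int K^\tau\,\partial_AS\,dz\Big)\otimes\nabla u .$$
This is at most $C_{\rho,\tau}(1+|\nabla G|)$. We now bound it uniformly in $\tau$.

If $|z|\le\ell/2$, then $\nabla_zS=0$ and $B-A-S=(B-2A)_+\le C|\delta_zG|^q$. If $|z|\ge\ell/2$, then $A\le C_\rho|z|^{\alpha q}$ and $B\le C(A+|\delta_zG|^q)$. In both cases
$$|B-A-S|+|z||\nabla_zS|\le C|\delta_zG|^q+C_\rho|z|^{\alpha q}.$$
We use this for $|z|\le1$, and the boundedness of $u$ for $|z|>1$. By Lemma \ref{P} ii), the first integral is at most $CP^{q/2}+C_\rho$.

In the second integral we may replace $\partial_AS$ by $\partial_AS+\chi(|z|/\ell)$, because $K^\tau$ is odd. Since $1_{\{B>2A\}}\le C|\delta_zG|/G$, we have
$$|\partial_AS+\chi(|z|/\ell)|\le CG^{-1}|\delta_zG|\,1_{\{|z|\le\ell\}} .$$
By (\ref{gain}), the second term is then at most
$$CG^{-1}\ell^\kappa P^{1/2}\,G^{q-1}|\nabla G|\le C\rho^\kappa|\nabla G|P^{1/2}.$$
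As $q<2$, a small $\rho$ gives $|\nabla b^{\flat,\tau}|\le\eps R+C_\eps$ and the first bound in (\ref{spl}). The function $R$ is locally integrable, so the gradient bound passes to the limit $\tau\to0$.

\step{Step 3: the equation}
In (\ref{trunc}) we write $b^\flat\cdot\nabla v^\eta=\dv(v^\eta b^\flat)-v^\eta\dv b^\flat$, and we let $\eta\to0$ by dominated convergence. This gives (\ref{ren}) with
$$f=(1-\theta)\,u^\theta\big(\dv b^\flat-\theta q\,G^{-1}b^\sharp\cdot\nabla G\big)$$
on $\{u>0\}$, and $f=0$ elsewhere.
\fin

\section{The Lyapunov functional}

We treat the diffusion terms in the first subsection and the transport terms in the second. They are put together in the third.

Let $Z=u_1^m-u_2^m$, $h=K*w$ and $F=u_1b_1-u_2b_2$. Then $\dv E=-w$ and
\begin{equation}\label{E}
E_t=-\nabla Z+\Q F\in L^2(Q).
\end{equation}
Hence $E\in C([0,T];L^2)$. Since $\nabla E$ is bounded in $L^p$ for all $1<p<\infty$, we also have $E\in L^\infty(0,T;H^1\cap L^\infty)$. In particular $\cA$ and $\cB$ are integrable in time. We shall often use
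$$aw^2\le wZ,\qquad|Z|\le ma|w|,\qquad G_i\le Cu_i^{n/2}\le C\sqrt a,\qquad\|G_iE\|_{H^1}^2\le C\cB .$$
We also put $\varphi=|E|^2+J*|E|^2$, so that $\int\Psi_i|E|^2=\int u_i^\theta\varphi$.

The weights $\Psi_i$ need not be weakly differentiable. We approximate them by the functions $\Psi_i^\eta$ obtained on replacing $u_i$ with $\max(u_i,\eta)$.

\begin{lem}\label{psi}{\bf (Gradient of the truncated weights)}\\
For $0<\eta\le2\Lambda$, we have
$$|\Psi_i-\Psi_i^\eta|\le C\eta^\theta,\qquad\max(u_i,\eta)^{n/2}\,|\nabla\Psi_i^\eta|\le C(\mu+P)^{1/2}.$$
\end{lem}

\pf{Lemma \ref{psi}}
The first bound is clear. Let $v=\max(u_i,\eta)$. We have $v^{n/2}|\nabla v^\theta|\le C|\nabla G_i|$, and
$$v^{n/2}|\delta_zv^\theta|\le|\delta_zv^{n/2+\theta}|\le C|\delta_zG_i| .$$
Since $\nabla J*v^\theta=\int\nabla J(z)\,\delta_zv^\theta\,dz$, we conclude by Lemma \ref{P} ii) with $p=1$ and $\nu=1-2\sigma$.
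\fin

\subsection{The diffusion terms}

\begin{lem}\label{diff}{\bf (Coercivity produced by the weights)}\\
Define
$$D_i=c_2\int|\nabla G_i|^2\varphi-c_1\int\nabla G_i^2\cdot\nabla\varphi-2\int\Psi_iE\cdot\nabla Z .$$
There are constants $c_0,C_0>0$ such that
$$D_1+D_2\ge c_0\cB-2C_0\sqrt{\cA\cB}-C_0\cA-C_0\lambda\|E\|^2 .$$
\end{lem}

\pf{Lemma \ref{diff}}
\step{Step 1: the positive terms}
Since $J\ge J_0-C$, we have
\begin{equation}\label{d1}
\sum_i\int|\nabla G_i|^2\varphi\ge\int(\mu+P)|E|^2-C\lambda\|E\|^2 .
\end{equation}
The field $E$ is a gradient, so the Bochner formula reads
$$\dv\big(\tfrac12\nabla|E|^2-E\dv E\big)=|\nabla E|^2-w^2 .$$
Testing it with $G_i^2$, we get
\begin{equation}\label{d2}
\begin{aligned}
-\int\nabla G_i^2\cdot\nabla|E|^2&=2\int G_i^2(|\nabla E|^2-w^2)+4\int G_iw\,\nabla G_i\cdot E\\
&\ge2\int G_i^2|\nabla E|^2-C\cA-C\sqrt{\cA\cB}.
\end{aligned}
\end{equation}

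\step{Step 2: the nonlocal second order term}
Green's formula gives $-|\xi|^2\widehat J(\xi)=\int\Delta J(z)(\cos(z\cdot\xi)-1)\,dz$. Therefore
$$-\int\nabla G_i^2\cdot\nabla(J*|E|^2)=-\frac12\iint\Delta J(z)\,\delta_z(G_i^2)\,\delta_z(|E|^2)\,dx\,dz .$$
For $0<|z|\le1/2$, the function $\Delta J$ is a positive multiple of $|z|^{-d-2\alpha}$, and it is bounded elsewhere. The identity
$$(A^2-B^2)(X^2-Y^2)=(AX-BY)^2-(AY-BX)^2$$
shows that $\delta_z(G_i^2)\,\delta_z(|E|^2)\le|\delta_z(G_iE)|^2$. Hence
\begin{equation}\label{d3}
-\int\nabla G_i^2\cdot\nabla(J*|E|^2)\ge-C\|G_iE\|_{H^\alpha}^2-C\|E\|^2\ge-C\cB^\alpha\|E\|^{2\sigma}-C\|E\|^2 .
\end{equation}

\step{Step 3: the cross term}
We claim that
\begin{equation}\label{d4}
\left|\int\Psi_iE\cdot\nabla Z\right|\le C\cA+C\sqrt{\cA\cB}.
\end{equation}
Let $j$ be the index different from $i$. The difficulty lies in the region $u_i\ll u_j$, where $a^{1/2}\nabla\Psi_i$ is not controlled. Take a smooth $\zeta$ supported in $[1/2,2]$, with $\sum_{k\in2^{\mathbb Z}}\zeta(\cdot/k)=1$ on $(0,\infty)$. We decompose $Z=Z_0+\sum_{k\in2^{\mathbb Z}}Z_k$, where
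$$Z_0=Z\big(1-\chi(2u_i/u_j)\big),\qquad Z_k=Z\,\chi(2u_i/u_j)\,\zeta(u_j/k),$$
and $\chi(2u_i/u_j)=0$ if $u_j=0$. These are uniformly Lipschitz functions of $(u_1^m,u_2^m)$, and the sum converges in $H^1$.

Where $Z_0\ne0$ we have $u_j\le4u_i$, so that $|Z_0|\le C\sqrt a\,|w|\,u_i^{n/2}$. By Lemma \ref{psi},
$$\left|\int\Psi_i^\eta E\cdot\nabla Z_0\right|=\left|\int Z_0\big(\Psi_i^\eta w-\nabla\Psi_i^\eta\cdot E\big)\right|\le C\cA+C\sqrt{\cA\cB},$$
and we let $\eta\to0$.

The function $Z_k$ vanishes outside $S_k=\{k/2\le u_j\le2k,\ u_i\le u_j/2\}$, which is negligible unless $k\le2\Lambda$. On $S_k$, the quantities $|w|$ and $a$ are comparable to $k$ and $k^n$. Moreover $|Z_k|\le Ck^m$ and $|\nabla Z_k|\le Ck^{m-\gamma}\mu^{1/2}$. We integrate by parts only in the term containing $\Psi_i^k$:
$$\int\Psi_iE\cdot\nabla Z_k=\int(\Psi_i-\Psi_i^k)E\cdot\nabla Z_k+\int Z_k\big(\Psi_i^kw-\nabla\Psi_i^k\cdot E\big).$$
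On $S_k$ we have $k^{\theta+m-\gamma}=k^{1+n/2+\theta/2}\le C\sqrt a\,|w|$. By Lemma \ref{psi}, the last expression is thus bounded in absolute value by
$$C\int_{S_k}\Big(aw^2+\sqrt a\,|w|\,(\mu+P)^{1/2}|E|\Big).$$
The sets $S_k$ have bounded overlap, which proves (\ref{d4}).

The lemma follows from (\ref{d1})--(\ref{d4}), after applying Young's inequality in (\ref{d3}).
\fin

\subsection{The transport terms}

We denote by $\cO_\eps$ any quantity whose absolute value is at most $C\eps(\cA+\cB)+C_\eps\|E\|^2$, with $C$ independent of $\eps$.

\begin{lem}\label{trans}{\bf (Cancellation of the transport)}\\
Fix $i\in\{1,2\}$, and let $b^\flat,b^\sharp,f$ be given by Lemma \ref{split} for $u=u_i$.\\
{\bf i)} For $\Psi=1$ and for $\Psi=\Psi_i$, we have
$$2\int\Psi E\cdot\Q F=-\int\Psi\,b^\flat\cdot\nabla|E|^2+\cO_\eps .$$
{\bf ii)} We have
$$\int u^\theta(b^\flat+\theta b^\sharp)\cdot\nabla\varphi+\int f\varphi=\int\Psi_i\,b^\flat\cdot\nabla|E|^2+\cO_\eps .$$
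\end{lem}

\pf{Lemma \ref{trans}}
We write $G=G_i$ and $X=\Q(\Psi E)$. Then $\int\Psi E\cdot\Q F=\int X\cdot F$, and
$$F=w\,b^\flat+w\,b^\sharp+u\,h\pm w\,h,$$
with the minus sign if $i=1$. For a vector field $V$, we set
$$\bar V=|V(x)|+|V(x-z)|,\qquad Y_V=|\delta_z(GV)|+|\delta_zG|\,\bar V,\qquad[V]^2=\iint_{|z|\le1}\frac{Y_V^2}{|z|^{d+2\alpha}} .$$
With $G^+=\max(G(x),G(x-z))$, we have $G^+|\delta_zV|\le Y_V$. By Lemma \ref{P} ii),
\begin{equation}\label{semi}
[V]^2\le C\|GV\|_{H^\alpha}^2+C\int P|V|^2 .
\end{equation}

\step{Step 1: bounds on $E$ and $X$}
We claim that
\begin{equation}\label{X}
\|X\|\le C\|E\|,\qquad\int P|X|^2+[E]^2\le C\cB,\qquad[X]^2\le C(\cA+\cB).
\end{equation}
The first two bounds follow from Lemma \ref{P} i) and (\ref{semi}). For the third we may assume $\Psi=\Psi_i$. The field $X^\eta=\Q(\Psi_i^\eta E)\in H^1$ is a gradient, and
$$\operatorname{curl}(GX^\eta)=\nabla G\wedge X^\eta,\qquad\dv(GX^\eta)=\nabla G\cdot X^\eta+G\nabla\Psi_i^\eta\cdot E-G\Psi_i^\eta w .$$
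By Lemmas \ref{P} and \ref{psi}, both have $H^{-\sigma}$ norm at most $C\sqrt{\cA+\cB}$. Hence $\|GX^\eta\|_{H^\alpha}^2\le C(\cA+\cB)$. We let $\eta\to0$ and use (\ref{semi}).

\step{Step 2: the terms $wb^\flat$ and $wb^\sharp$}
Let $v=b^{\flat,\tau}$, so that $v\otimes E\in H^1$. The field
$$v\dv E+(E\cdot\nabla)v-(v\cdot\nabla)E-E\dv v$$
is the divergence of an antisymmetric matrix, so it is orthogonal to $X$. Also, $(v\cdot\nabla)E=\nabla(v\cdot E)-\sum_lE_l\nabla v_l$, and $X-\Psi E$ is orthogonal to gradients. These two facts give
$$\left|\int X\cdot v\,w+\frac12\int\Psi\,v\cdot\nabla|E|^2\right|\le C\int|\nabla v|\,|E|\,(|E|+|X|).$$
By Lemma \ref{split} and (\ref{X}), the right-hand side is $\cO_\eps$ uniformly in $\tau$. So we may replace $v$ by $b^\flat$. Furthermore,
$$\int|X||w||b^\sharp|\le C\eps\int\sqrt a\,|w|\,P^{1/2}|X|=\cO_\eps .$$

\step{Step 3: the term $uh$}
Since $K^\tau*w=-\sum_l\partial_lK^\tau*E_l$, inequality (\ref{sym}) gives
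$$\left|\int uX\cdot h\right|\le C\iint\frac{|\delta_z(uX)|\,|\delta_zE|}{|z|^{d+\beta}} .$$
The region $|z|>1$ contributes at most $C\|E\|^2$. As $u=G^q$, we have $|\delta_z(uX)|\le C(G^+)^{q-1}Y_X$. Thus the numerator is bounded both by $C(G^+)^{q-2}Y_XY_E$ and by $C(G^+)^q\bar X\bar E$. In the geometric mean with exponents $q/2$ and $1-q/2$, the powers of $G^+$ cancel:
$$|\delta_z(uX)|\,|\delta_zE|\le C\,(Y_XY_E)^{q/2}(\bar X\bar E)^{1-q/2}.$$
By H\"older's inequality and $\alpha q>\beta$, the region $|z|\le1$ contributes at most
$$C\big([X][E]\big)^{q/2}\big(\|X\|\|E\|\big)^{1-q/2}\le C(\cA+\cB)^{q/2}\|E\|^{2-q}.$$
This is $\cO_\eps$, because $q<2$.

\step{Step 4: the term $wh$}
Fix a point $x$ where $H=\max(G_1,G_2)>0$; elsewhere $w=0$. Let $r=c\,(HP^{-1/2})^{1/\alpha}$, with $c$ so small that $r\le1$. We cut the kernel with $\chi(|z|/r)$. In the inner part we use that $K$ is odd, and in the outer part we integrate $w=-\dv E$ by parts. This gives
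$$|h(x)|\le C\int_{|z|\le r}\frac{|\delta_zu_1|+|\delta_zu_2|}{|z|^{d+\beta-1}}\,dz+Cr^{-\beta}\cM E(x).$$
For $j=1,2$, we have $|\delta_zu_j|\le C(H^{q-1}|\delta_zG_j|+|\delta_zG_j|^q)$. By Lemma \ref{P} ii), the integral is at most
$$CH^qr^{1-\beta}\le CH^{\,q+(1-\beta)/\alpha}P^{(\beta-1)/(2\alpha)}\le C\sqrt a\,P^{\nu/2},\qquad\nu=\frac{(\beta-1)_+}\alpha<1 .$$
On the other hand, $|w|\,r^{-\beta}\le H^qr^{-\beta}\le CP^{q/2}r^{\alpha q-\beta}\le CP^{q/2}$. Therefore
$$\int|X||w||h|\le C\int\sqrt a\,|w|\,P^{\nu/2}|X|+C\int P^{q/2}|X|\,\cM E .$$
We have $P^\nu\le\eps^2P+C_\eps$ and $P^{q/2}\le\eps P+C_\eps$. By (\ref{X}) and Lemma \ref{P} i), the right-hand side is $\cO_\eps$. Steps 2 to 4 prove i).

\step{Step 5: proof of ii)}
By (\ref{ren}) and (\ref{R}), we have $\int f\varphi=\cO_\eps$. Since $J$ is even,
$$\int u^\theta b^\flat\cdot\nabla\varphi=\int\Psi_i\,b^\flat\cdot\nabla|E|^2+\int\Gamma\cdot\nabla|E|^2,\qquad\Gamma=J*(u^\theta b^\flat)-b^\flat\,(J*u^\theta).$$
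The commutator $\Gamma$ satisfies
$$\dv\Gamma(x)=\int\nabla J(z)\cdot\delta_zb^\flat(x)\,u^\theta(x-z)\,dz-(J*u^\theta)\dv b^\flat(x).$$
By (\ref{seg}) with $p=1$, we get $|\dv\Gamma|\le C(|\nabla b^\flat|+J_0*|\nabla b^\flat|)$. So (\ref{spl}) and (\ref{R}) give $\int\Gamma\cdot\nabla|E|^2=\cO_\eps$.

It remains to treat $b^\sharp$. In view of (\ref{spl}), it suffices to show that $\int P^{1/2}G|\nabla\varphi|\le C\cB$. This is clear for the part $|E|^2$ of $\varphi$. For the other part, the Cauchy--Schwarz inequality and $J_0*P\le CP$ give
$$\begin{aligned}
\int P^{1/2}G\,\big|\nabla J*|E|^2\big|&\le C\iint_{|z|\le1}\frac{P^{1/2}(x)\,Y_E\,\bar E}{|z|^{d+1-2\sigma}}\\
&\le C\,[E]\left(\iint P(x)\bar E^2J_0(z)\right)^{1/2}\le C\cB .
\end{aligned}$$
\fin

\subsection{Uniqueness and stability}

\pf{Theorem \ref{th2}}
From (\ref{E}) and Lemma \ref{trans} i) with $\Psi=1$, we obtain
$$\frac d{dt}\|E\|^2=-2\int wZ+\int|E|^2\dv b^\flat+\cO_\eps\le-2\cA+\cO_\eps .$$
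The right-hand side of (\ref{ren}) is the sum of a function in $L^1(Q)$ and of the divergence of a field in $L^2(Q)$. The function $\varphi$ is bounded, and $\varphi,\varphi_t,\nabla\varphi\in L^2(Q)$. After cutting off and mollifying $\varphi$, we can thus use it as a test function in (\ref{ren}). We add the term $2\int\Psi_iE\cdot E_t$ coming from $\varphi_t$. The two transport terms of Lemma \ref{trans} cancel, and we find
$$\frac d{dt}\int\Psi_i|E|^2=D_i+\cO_\eps .$$
For $M\ge1$, Lemma \ref{diff} now yields
$$\cL'\le-\begin{pmatrix}\sqrt{\cA}\\ \sqrt{\cB}\end{pmatrix}^T\begin{pmatrix}2M-C_0&-C_0\\-C_0&c_0\end{pmatrix}\begin{pmatrix}\sqrt{\cA}\\ \sqrt{\cB}\end{pmatrix}+CM\eps(\cA+\cB)+MC_\eps\lambda\|E\|^2 .$$
The constants $c_0$ and $C_0$ depend neither on $\eps$ nor on $M$. We first take $M\ge1+\sup(\Psi_1+\Psi_2)$ so large that the matrix is at least $\frac{c_0}2I_2$. We then take $\eps$ such that $CM\eps\le c_0/4$. This proves (\ref{lyap}).
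\fin

\pf{Theorem \ref{th1}}
We apply Gronwall's lemma to (\ref{lyap}), using $\int_0^T\lambda\le C$. Since $E\in C([0,T];L^2)$ and $\|E\|^2\le\cL\le M\|E\|^2$, we get
$$\sup_{0\le t\le T}\|E(t)\|^2+\int_0^T\cA\,dt\le C\|E(0)\|^2 .$$
This implies (\ref{stab}), because $\|E\|=\|w\|_{\dot H^{-1}}$ and $aw^2\ge|w|^{m+1}$.
\fin

\section{Optimality of the exponent}

Above $m_*$, small constant densities are unstable with arbitrarily large growth rates.

\pf{Theorem \ref{th3}}
The linearization of (\ref{eq}) at a constant $k>0$ is
$$v_t=mk^{m-1}\Delta v+k(-\Delta)^{1-s}v .$$
For an integer $j\ge1$, define $k$ by $2mk^{m-2}=j^{-2s}$; recall that $m>m_*>2$. Then $v=e^{\omega t}\cos(jx_1)$ is a solution, with
$$\omega=kj^{2-2s}-mk^{m-1}j^2=\frac12\,(2m)^{-\frac1{m-2}}\;j^{\,2-2s-\frac{2s}{m-2}} .$$
The exponent of $j$ is positive exactly when $m>m_*$. We fix $j$ so large that $k\le1/2$ and $e^{\omega T}>L$.

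Let $r>d/2+1$ be an integer. The map
$$u\mapsto\big(u_t-\Delta u^m+\dv(u\nabla(-\Delta)^{-s}u),\ u(0)\big)$$
is of class $C^1$ from a neighbourhood of $k$ in $L^2(0,T;H^{r+2})\cap H^1(0,T;H^r)$ into $L^2(0,T;H^r)\times H^{r+1}$. Its differential at $k$ is an isomorphism, as one sees on Fourier series, because $2-2s<2$. By the inverse function theorem, for small $\eps$ the datum $k+\eps\cos(jx_1)$ has a solution
$$u^\eps=k+\eps v+o(\eps)\qquad\mbox{in}\quad C([0,T];H^{r+1}).$$
It has the same mass as $k$, and $0<u^\eps\le1$. For $u_1=u^\eps$ and $u_2=k$, the ratio of the $\dot H^{-1}$ distances at times $T$ and $0$ tends to $e^{\omega T}>L$ as $\eps\to0$.
\fin

\end{document}
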